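# A short proof of the irreducibility of Newton strata for GU(1, n−1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Achter's theorem that, at an inert prime, each non-supersingular Newton stratum of a connected GU(1, n−1) Shimura variety is irreducible. One recursion in de Rham cohomology gives equations for the closed strata. These equations show that each closed non-supersingular stratum is normal, and that the next stratum is an ample divisor in it. Irreducibility follows because ample divisors are connected. The proof works for every inert prime, including 2, and on every connected finite étale cover.

## 1. Introduction

Let $L$ be an imaginary quadratic field, $p$ a prime inert in $L$, and $n\ge 3$. Let $\mathcal M$ be the moduli stack over $\mathbb F_{p^2}$ of principally polarized abelian varieties of dimension $n$ with an $\mathcal O_L$-action of signature $(1,n-1)$. The Rosati involution is required to induce complex conjugation on $\mathcal O_L$. Fix an algebraically closed field $k\supset\mathbb F_{p^2}$.

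For $1\le j\le n/2$, let $\nu_j$ be the Newton polygon with slopes
$$\tfrac12-\tfrac1{2j},\quad \tfrac12,\quad \tfrac12+\tfrac1{2j}\qquad\text{of multiplicities}\qquad 2j,\quad 2n-4j,\quad 2j .$$

**Theorem.** *Let $S$ be a connected scheme, finite étale over $\mathcal M_k$. The non-supersingular Newton polygons occurring on $S$ are exactly the $\nu_j$. The stratum $S^{\nu_j}$ is irreducible of dimension $n-j$, and its closure in $S$ is a normal local complete intersection.*

**Corollary (Achter's theorem [A, Thm. 1.1]).** *Let $\xi$ be an admissible Newton polygon that is not supersingular. In each connected component of $\mathcal M$, the Newton stratum of $\xi$ is nonempty and irreducible. The same holds over $k$, and with any prime-to-$p$ level structure.*

Thus $\mathcal M^\xi$ is irreducible exactly when $\mathcal M$ is connected. The words "in each connected component" do not appear in [A], but they must be understood there: §8 gives an example in which $\mathcal M$ is disconnected.

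### Previous work

Achter's proof follows the method of Chai and Oort [CO]. Its local part uses the Bültel–Wedhorn classification of $p$-divisible groups [BW] and a computation with displays that depends on the parity of $n$. Its global part uses purity, toroidal compactifications, Hecke transitivity on the supersingular components, and an $\ell$-adic monodromy theorem.

Much more general results are now known. For $p>2$, van Hoften [vH] determines the components of non-basic Ekedahl–Oort strata in Hodge type, using uniformization of isogeny classes at parahoric level and $\ell$-adic monodromy. Van Hoften–Xiao [vHX] and Kret–Shin [KS] treat Igusa varieties and central leaves, by monodromy and by automorphic methods respectively.

The strategy of combining normality with connectedness coming from ampleness is also known.

- Ekedahl–van der Geer [EG] use it for Siegel varieties, and van der Geer [G] uses it for K3 surfaces. They work on flag bundles, compare strata with Schubert varieties, and degenerate to one-dimensional strata.
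- Wedhorn–Ziegler [WZ] deduce connectedness of unions of Ekedahl–Oort strata from the general Hasse invariants of Goldring–Koskivirta and Boxer.
- Ogus [Og] and van der Geer–Katsura [GK] find equations and singular loci for the height strata of K3 surfaces. Koskivirta–La Porta–Reppen [KLR] extend this to Shimura varieties of type $\mathsf B_n$. Lemmas 1–3 below are unitary analogues of these results, and are modelled on the K3 case.

### What is new

The contribution is the proof. The recursion (2) below gives the Newton polygons, the ample divisors and the normality, directly on $S$. We use no Hecke operators, monodromy, purity, displays, flag spaces or toroidal compactifications. We assume nothing about the strata of $\mathcal M$, not even their dimensions or nonemptiness, and we use no result of [A] or [BW].

The Theorem also covers finite étale covers that do not come from level structures. Applying it to all connected finite étale covers of $S$ shows that $\pi_1^{\text{ét}}(S^{\nu_j})\to\pi_1^{\text{ét}}(S)$ is surjective.

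## 2. Standard facts

Let $X\to S$ be the universal abelian scheme, $H=H^1_{\rm dR}(X/S)$, and $\omega\subset H$ the Hodge bundle. A superscript $(p)$ on a bundle or a section denotes pullback by absolute Frobenius.

**(a) Eigenbundles.** The $\mathcal O_L$-action gives $H=H_0\oplus H_1$ and $\omega=\omega_0\oplus\omega_1$. We number these so that $\omega_0$ is a line bundle. Both $H_i$ have rank $n$. The polarization gives a perfect pairing $\langle\ ,\ \rangle:H_0\times H_1\to\mathcal O_S$, for which $\omega_1=\omega_0^\perp$.

**(b) Frobenius** [BBM]. The maps $F:H^{(p)}\to H$ and $V:H\to H^{(p)}$ satisfy $\ker F=\operatorname{im}V=\omega^{(p)}$ and $\ker V=\operatorname{im}F$, after any base change. They exchange the indices $0$ and $1$, because $p$ is inert. In particular there is an exact sequence of vector bundles
$$0\to (H_1/\omega_1)^{(p)}\xrightarrow{\,F\,}H_0\xrightarrow{\,V\,}\omega_1^{(p)}\to 0. \tag{1}$$
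We write $\varphi(y)=F(y^{(p)})$. The map $\varphi$ is $p$-linear.

**(c) Kodaira–Spencer** [La, Prop. 2.3.5.2]. The scheme $S$ is smooth of dimension $n-1$. The Gauss–Manin connection $\nabla$ induces an isomorphism
$$\omega_0\otimes\omega_1\xrightarrow{\ \sim\ }\Omega^1_{S/k},\qquad e\otimes w\mapsto\langle\nabla e,w\rangle .$$
The decomposition of $H$, the pairing, $F$ and $V$ are horizontal. Here $H^{(p)}$ carries the connection for which every $y^{(p)}$ is horizontal. In particular $\nabla\varphi(y)=0$.

**(d) The Satake compactification** [FC, Thm. V.2.3]. Let $A_g$ be the base change to $k$ of the coarse moduli scheme of principally polarized abelian varieties of dimension $g$. Then $A_n$ is open in a projective scheme $A_n^*$ with strata $A_g$, $0\le g\le n$. A positive power of $\det\omega$ comes from an ample line bundle on $A_n^*$. A $k((t))$-point with semi-abelian reduction specializes to the abelian part of that reduction. The forgetful map $S\to A_n$ is finite (see [Ko, §5]).

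**(e) Connectedness** [H, Cor. III.7.9]. On a normal irreducible projective variety of dimension at least $2$, the support of an effective ample divisor is nonempty and connected.

## 3. The equations

Let $U$ be an affine $S$-scheme on which $\omega_0$ is trivial. Choose a generator $e$ of $\omega_0$ and a section $f$ of $H_1$ with $\langle e,f\rangle=1$. Then choose sections $c_i$ of $H_0$ and functions $a_i$ on $U$ recursively, so that
$$\boxed{\;c_1=\varphi f,\qquad a_i=\langle e,\varphi c_i\rangle,\qquad Vc_{i+1}=(\varphi c_i-a_if)^{(p)}.\;} \tag{2}$$
This is possible by (1), since $\varphi c_i-a_if\in e^\perp=\omega_1$. Also by (1), $c_1$ generates the kernel of $V$ on $H_0$. We call these data a *chain* on $U$.

**Lemma 1.** *The ideal $I_j=(a_1,\dots,a_j)$ does not depend on the chain. These ideals therefore define closed subschemes $S=Z_0\supset Z_1\supset Z_2\supset\cdots$. Moreover, $Z_j$ is the zero scheme of a section $h_j$ of $\omega_0^{\otimes(p^{2j}-1)}$ on $Z_{j-1}$.*

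*Proof.* Take a second chain, with $e'=ue$. We claim that, modulo $I_{j-1}$,
$$c_j'\in u^{-p^{2j-1}}c_j+\operatorname{span}(c_1,\dots,c_{j-1}),\qquad a_j'=u^{1-p^{2j}}a_j .$$
The second formula follows from the first by applying $\langle e',\varphi(\cdot)\rangle$. The first holds for $j=1$, because $f'-u^{-1}f$ lies in $\omega_1$, which $\varphi$ kills.

Assume the claim for $j$, and work modulo $I_j$. Then $a_j'=0$, so
$$Vc'_{j+1}=(\varphi c_j')^{(p)}\in u^{-p^{2j+1}}Vc_{j+1}+\operatorname{span}(Vc_2,\dots,Vc_j).$$
Since $c_1$ generates the kernel of $V$ on $H_0$, the claim holds for $j+1$.

Hence the ideals agree, and the local sections $a_j\,e^{\otimes(p^{2j}-1)}$ glue on $Z_{j-1}$ to give $h_j$. ∎

## 4. The Newton polygons

We use the basic properties of slopes [Ka, §1.3]. Consider a bijection of an isocrystal that is semilinear for a power of Frobenius. A slope with denominator $j$ has multiplicity divisible by $j$. If the map preserves a lattice, then its slopes are nonnegative, and $0$ is a slope exactly when the map is not nilpotent modulo $p$.

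**Lemma 2.** *Let $x$ be a geometric point of $S$. If $x\in Z_{j-1}\smallsetminus Z_j$, then $2j\le n$ and $X_x$ has Newton polygon $\nu_j$. If $x$ lies in every $Z_j$, then $X_x$ is supersingular.*

*Proof.* Let $D=D_0\oplus D_1$ be the contravariant Dieudonné module of $X_x$, with operators $\mathsf F,\mathsf V$, over the Witt ring $(W,\sigma)$. Then $D/pD=H_x$ and $\mathsf VD/pD=\omega_x$. Choose $e,f$ at $x$ and lift $f$ to $D_1$, so that $D_1=Wf+\mathsf VD_0$. On $D_0[1/p]$ put
$$\tau=\mathsf V^{-1}\mathsf F=p^{-1}\mathsf F^2,\qquad \gamma_i=\tau^{i-1}\mathsf Ff .$$
The map $\mathsf F$ exchanges $D_0[1/p]$ and $D_1[1/p]$. So a slope $s$ of $\tau$ of multiplicity $m$ corresponds to a slope $(1+s)/2$ of $X_x$ of multiplicity $2m$.

For $y\in D_0$, write $\mathsf Fy=\alpha f+\mathsf Vz$ with $\alpha\in W$ and $z\in D_0$. Then
$$\tau y=p^{-1}\sigma(\alpha)\gamma_1+z,\qquad \alpha\bmod p=\langle e,\varphi\bar y\rangle. \tag{3}$$
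Note that $\gamma_1\notin pD_0$, since it reduces to $c_1$.

Suppose that $\gamma_1,\dots,\gamma_j\in D_0$. Since $\mathsf F\gamma_i=\mathsf V\gamma_{i+1}$, their reductions begin a chain at $x$ with $a_1=\dots=a_{j-1}=0$. By (3), $a_j=0$ if and only if $\gamma_{j+1}\in D_0$. By induction,
$$x\in Z_j\iff\gamma_1,\dots,\gamma_{j+1}\in D_0 .$$

Now let $x\in Z_{j-1}$. By (3) we have $\tau D_0\subset D_0+p^{-1}W\gamma_1$. Iterating gives
$$\tau^jD_0\subset D_0+p^{-1}(W\gamma_1+\dots+W\gamma_j)\subset p^{-1}D_0 .$$
So all slopes of $\tau$ are at least $-1/j$. If this holds for every $j$, then all slopes of $X_x$ are at least $1/2$, and $X_x$ is supersingular.

Suppose instead that $x\in Z_{j-1}\smallsetminus Z_j$. By (3) with $y=\gamma_j$, the vector $p\tau^j\gamma_1$ is a unit multiple of $\gamma_1$ modulo $pD_0$. Thus $p\tau^j$ is not nilpotent modulo $p$. Hence $-1/j$ is a slope of $\tau$, of multiplicity at least $j$.

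On the other hand, (3) shows that $p\bigwedge^r\tau$ preserves $\bigwedge^rD_0$ for every $r$. So the negative slopes of $\tau$ have sum at least $-1$. Therefore $-1/j$ is the only negative slope, and its multiplicity is $j$. By the symmetry of the Newton polygon of $X_x$, we get $4j\le 2n$, and the polygon is $\nu_j$. ∎

## 5. Normality

**Lemma 3.** *If $1\le j\le n/2$, then $Z_j$ is a local complete intersection, and all its components have dimension $n-1-j$. If $j\le n/2-1$, then $Z_j$ is normal.*

*Proof.* Work on an affine open subset of $S$ with a chain, and put $w_i=\varphi c_i$. These sections are horizontal, so
$$da_i=\langle\nabla e,w_i\rangle .$$
Along $Z_j$, the sections $w_1,\dots,w_j$ lie in $\omega_1$. Let $\Sigma\subset Z_j$ be the closed set where they are linearly dependent. By (c), the differentials $da_1,\dots,da_j$ are independent at every point of $Z_j\smallsetminus\Sigma$. So $Z_j\smallsetminus\Sigma$ is smooth of dimension $n-1-j$.

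We claim that $\dim\Sigma\le j-1$. Pull all bundles and connections back to the function field $K$ of an irreducible component of $\Sigma$. Let $r\le j$ be minimal such that $w_1,\dots,w_r$ are dependent over $K$, and put
$$C=\operatorname{span}_K(c_1,\dots,c_r)\subset H_0 .$$
Recall that $c_1$ spans the kernel of $V$ on $H_0$, and that $Vc_{i+1}=w_i^{(p)}$ for $i<r$. We make three observations.

1. We have $\dim C=r$, because $w_1,\dots,w_{r-1}$ are independent.
2. The space $C$ is stable under $\nabla$. Indeed, $Vc_i$ is horizontal for $i\le r$, so $\nabla c_i\in c_1\otimes\Omega^1_{K/k}$.
3. We have $e\in C$. Indeed, $F$ is not injective on $C^{(p)}$, and its kernel on $H_0^{(p)}$ is the line spanned by $e^{(p)}$.

By (c), the map
$$\omega_1\to\Omega^1_{K/k},\qquad w\mapsto\langle\nabla e,w\rangle$$
is surjective. By the three observations, it kills $C^\perp$, which is a subspace of $e^\perp=\omega_1$ of codimension $r-1$. Hence $\operatorname{trdeg}_kK=\dim_K\Omega^1_{K/k}\le r-1$. This proves the claim.

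Since $Z_j$ is cut out by $j$ equations, each of its components has dimension at least $n-1-j$. If $2j\le n$, then $\dim\Sigma\le n-1-j$, so each component has dimension exactly $n-1-j$. Thus $Z_j$ is a local complete intersection. If $2j\le n-2$, then $\Sigma$ has codimension at least $2$ in $Z_j$, and $Z_j$ is normal by Serre's criterion [H, Prop. II.8.23]. ∎

## 6. The boundary

The next lemma records well-known properties of the minimal compactification (compare [La, Thm. 7.2.4.1]). For completeness we deduce them from (d).

**Lemma 4.** *The variety $S$ is open in a normal irreducible projective variety $S^*$ with the following properties: a positive power of $\omega_0$ extends to an ample line bundle on $S^*$; the set $S^*\smallsetminus S$ is finite; and $Z_1$ is closed in $S^*$.*

*Proof.* Let $S^*$ be the normalization in $k(S)$ of the closure of the image of $S$ in $A_n^*$. It is finite over $A_n^*$, and $S$ is the preimage of $A_n$.

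Put $\delta=\det H_0$. By (1) and (a), we have $\delta\cong(\det H_1)^{p}\cong\delta^{-p}$ and $\det\omega\cong\omega_0^{2}\otimes\delta^{-1}$. Thus $(\det\omega)^{p+1}\cong\omega_0^{2(p+1)}$, and (d) gives the first property.

Let $s$ be a closed point of $S^*\smallsetminus S$. It is the specialization of a $k((t))$-point $\eta$ of $S$. If $s$ is in the closure of $Z_1$, we may take $\eta$ in $Z_1$. After a finite extension, $X_\eta$ has semi-abelian reduction, with toric part $T\ne0$ and abelian part $B$. The ring $\mathcal O_L$ acts on both.

The $p$-th power map is not nilpotent on $\operatorname{Lie}T$, so it is not nilpotent on $\operatorname{Lie}X_\eta$. Hence $X_\eta$ has positive $p$-rank, and $\eta\notin Z_1$ by Lemma 2. So $Z_1$ is closed in $S^*$.

Finally, $\operatorname{Lie}T=X_*(T)\otimes k$ has signature $(r,r)$, where $r\ge1$ is the $\mathcal O_L$-rank of $X_*(T)$. So $r=1$, and $\operatorname{Lie}B$ has signature $(0,n-2)$. The $p$-th power map exchanges the two eigenspaces of $\operatorname{Lie}B$, so it vanishes. This means that $B$ is superspecial. There are only finitely many principally polarized superspecial abelian varieties of a given dimension [Oo, NN]. By (d), the set $S^*\smallsetminus S$ has finite image in $A_n^*$, and is therefore finite. ∎

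## 7. Proofs of the Theorem and the Corollary

We show by induction that $Z_j$ is nonempty and connected for $1\le j\le n/2$. By the dimension statement in Lemma 3, $h_j$ does not vanish identically on any component of $Z_{j-1}$.

Let $j=1$. The variety $S^*$ is normal of dimension $n-1\ge2$, and its boundary is finite. So a power of $h_1$ extends to a section of an ample line bundle on $S^*$. By (e), its zero set is nonempty and connected, of pure dimension $n-2\ge1$. This zero set is the union of the closed set $Z_1$ and finitely many points, so it equals $Z_1$.

Let $2\le j\le n/2$. The scheme $Z_{j-1}$ is nonempty and connected by induction, normal by Lemma 3, and projective by Lemma 4. It is therefore a normal irreducible projective variety, of dimension $n-j\ge2$. By Lemmas 1 and 4, $Z_j$ is an ample divisor on it. So $Z_j$ is nonempty and connected by (e). This completes the induction.

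Thus, for $1\le j\le n/2$, the scheme $Z_{j-1}$ is a connected normal local complete intersection of dimension $n-j$. In particular it is irreducible. By Lemma 2,
$$S^{\nu_j}=Z_{j-1}\smallsetminus Z_j ,$$
and no other non-supersingular polygon occurs. This open subset of $Z_{j-1}$ is nonempty, since $\dim Z_j<\dim Z_{j-1}$. So it is irreducible, with closure $Z_{j-1}$. This proves the Theorem. ∎

For the Corollary, let $\mathcal C$ be a connected component of any of the moduli stacks in its statement. Extend scalars to $k$, add a full level-$N$ structure with $N\ge3$ prime to $p$, and let $S$ be a connected component of the resulting scheme. Then $S\to\mathcal C$ is surjective and preserves Newton polygons. Hence $\mathcal C^\xi$ is the image of the nonempty irreducible space $S^\xi$. ∎

## 8. Why one must work in a connected component

Take $L=\mathbb Q(\sqrt{-15})$, $p=7$ and $n=4$. The Weil pairing makes the rational $3$-adic Tate module of a geometric point of $\mathcal M$ into a hermitian space over $L_3=\mathbb Q_3(\sqrt{-15})$, with the form defined up to a scalar in $\mathbb Q_3^\times$. Since $n$ is even, its determinant in $\mathbb Q_3^\times/N(L_3^\times)$ is well defined. This determinant is locally constant on $\mathcal M$.

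Let $E/k$ be an elliptic curve with an $\mathcal O_L$-action, and let $\bar E$ be the same curve with the conjugate action. Put $E'=E/E[\mathfrak a]$, where $\mathfrak a\subset\mathcal O_L$ is an ideal of norm $2$. After exchanging $E$ and $\bar E$ if necessary, both $\bar E\times E^3$ and $\bar E\times E^2\times E'$ are points of $\mathcal M$.

Their determinants differ by the factor $2$. This is not a norm from $L_3$, because a unit of the form $a^2+15b^2$ is congruent to $1$ modulo $3$. So $\mathcal M$ is disconnected. By the Corollary, every non-supersingular stratum meets every component, so the componentwise statement cannot be strengthened.
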